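\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathtt{A}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\Pl}{\mathtt{P}}
\newcommand{\Op}{\overline{\mathtt{P}}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\IGL}{\mathbf{IGL}}
\newcommand{\tset}[1]{[\![#1]\!]}

\title{A Short Completeness Proof for Instantial Game Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instantial game logic describes what a player can force together with what she
leaves open to her opponent. Van Benthem, Bezhanishvili and Enqvist proved its
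completeness using normal forms and a model layered by modal depth. We give a
short, self-contained proof in which neighborhoods are found by a single extremal
choice in a finite set, and the frame conditions are read off from the axioms.
The same argument shows that a consistent formula with $n$ subformulas has a model
with at most $2^n$ states. We also include a brief proof of the representation
theorem that turns these models into games.
\end{abstract}

\section{Introduction}

Once a player has committed to a strategy, which outcomes are still possible? The
set of these outcomes is called a \emph{basic power} by van Benthem, Bezhanishvili
and Enqvist \cite{BBE17,BBE19}. They characterize the families of basic powers of
two-player games and introduce a modal logic IGL for reasoning about them. Their
main technical result is that an axiom system for this logic is sound and complete
\cite[Theorem~6]{BBE17}, with decidability and the effective finite model property
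as consequences. This paper gives a simpler proof of that result.

The original proof forms complete descriptions of states for every modal depth,
stacks them in layers, and imports a normal form lemma and a truth lemma from
instantial neighborhood logic INL \cite{BBEY17}. We use no modal depth, no layers
and no imported modal lemmas. Our states are finitely many maximal consistent
sets, chosen so that every set of states is defined by a formula. The axioms then
become statements about sets. A modal formula lists some sets that a neighborhood
has to meet, and one set that has to contain it. We shrink the latter and lengthen
the list for as long as we can, and what remains is the required neighborhood
(Lemma~\ref{key}). The truth lemma and all three frame conditions follow at once.

The argument draws on earlier work. Keeping one maximal consistent set for each
way of deciding the subformulas of a formula is a device going back to Lewis
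\cite{Lew74}; finite models of a similar kind are used in coalgebraic logic
\cite{Sch07} and for the dynamic extension of INL \cite{BBE19b}. Our
Lemma~\ref{key} takes over the role of the normal form lemma of \cite{BBEY17}, and
shares with it the idea of splitting cases by the axiom (Lem). For INL there are
also a duality theory \cite{BEG20} and Henkin-style proofs, due to Brunet and
Payette \cite{BP}. We know of no treatment of the game constraints by those
methods. In a model of all maximal consistent sets, single states and neighborhoods
need not be definable, so the constraints would call for compactness arguments, and
the finite model property for a further step. Neither is needed here. Finally,
Ciardelli \cite{Cia26} proves completeness for a closely related inquisitive logic
of action, again with models layered by depth.

For the representation theorem a short proof is already known, also from
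\cite{Cia26}, and extensions to other classes of games appear in \cite{CJA26}. The
proof in Section~\ref{powers} is only a variant of Ciardelli's, with a round of
matching pennies in place of his group structure on the outcomes. The completeness
proof does not depend on it.

\section{Basic powers}
\label{powers}

There are two players, $\A$ and $\B$. We let $\Pl$ range over them and write $\Op$
for the opponent of $\Pl$.

\begin{definition}
A \emph{game} with outcomes in a set $O$ consists of non-empty strategy sets
$S_\A,S_\B$ and a map $o:S_\A\times S_\B\to O$. The \emph{basic power} of a
strategy $\sigma\in S_\A$ is $\{o(\sigma,\tau)\mid\tau\in S_\B\}$, and that of a
strategy $\tau\in S_\B$ is $\{o(\sigma,\tau)\mid\sigma\in S_\A\}$.
\end{definition}

As in the proof in \cite{BBE17}, nothing is lost by using strategic forms. An
extensive game has the same basic powers as its strategic form, and a game as above
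is the strategic form of the extensive game in which $\A$ moves and $\B$ replies
without seeing that move.

The following conditions concern a pair of families $F_\A,F_\B\subseteq\pow(O)$.
\begin{description}
\item[Non-emptiness] $F_\A\neq\emptyset$ and $F_\B\neq\emptyset$.
\item[Instantiatedness] $\bigcup F_\A=\bigcup F_\B$.
\item[Consistency] $X\cap Y\neq\emptyset$ for all $X\in F_\A$ and $Y\in F_\B$.
\end{description}

\begin{theorem}[{\cite[Theorem~4]{BBE17}}]
\label{representation}
These three conditions hold if and only if $F_\A$ and $F_\B$ are the families of
basic powers of $\A$ and $\B$ in some game. If $O$ is finite, the game can be taken
finite.
\end{theorem}

\begin{proof}
In any game both players have a strategy, both families have the range of $o$ as
their union, and $o(\sigma,\tau)$ lies in the basic powers of both $\sigma$ and
$\tau$.

Conversely, assume the conditions and put $S_\Pl=F_\Pl\times O\times\{0,1\}$. These
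sets are non-empty by Non-emptiness and Consistency. When $(X,x,i)$ is played
against $(Y,y,j)$, the \emph{nominee} is $x$ if $i=j$, and $y$ otherwise. The
outcome is the nominee if it lies in $X\cap Y$, and otherwise a fixed element of
$X\cap Y$, which exists by Consistency.

All outcomes of $\A$'s strategy $(X,x,i)$ lie in $X$. Each $z\in X$ occurs:
Instantiatedness gives $Y\in F_\B$ with $z\in Y$, and the reply $(Y,z,1-i)$
produces $z$. So this strategy has basic power $X$. Likewise $\B$'s strategy
$(Y,y,j)$ has basic power $Y$, by the replies $(X,z,j)$.
\end{proof}

\section{Instantial game logic}

The formulas of IGL are generated by
\[
\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid[\Pl](\Psi;\varphi),
\]
where $p$ is a propositional variable and $\Psi$ is a finite set of formulas. The
other Boolean connectives and $\top,\bot$ are defined as usual. We may omit the
braces around $\Psi$, and $[\Pl]\varphi$ abbreviates $[\Pl](\emptyset;\varphi)$.

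\begin{definition}
An \emph{instantial game model} is a tuple $(W,R_\A,R_\B,V)$, where
$R_\Pl\subseteq W\times\pow(W)$, the valuation $V$ assigns a subset of $W$ to each
variable, and for each $u\in W$ the families $R_\Pl[u]=\{Z\mid uR_\Pl Z\}$ satisfy
Non-emptiness, Instantiatedness and Consistency.
\end{definition}

For $Z\subseteq W$ we write
\[
Z^\#=\{X\subseteq W\mid X\cap Z\neq\emptyset\}
\]
for the family of all sets that meet $Z$. Truth sets $\tset{\varphi}$ are defined
by $\tset{p}=V(p)$, the usual Boolean clauses, and
\[
u\in\tset{[\Pl](\Psi;\varphi)}
\quad\text{iff}\quad
\text{some $Z\in R_\Pl[u]$ has $\{\tset{\psi}\mid\psi\in\Psi\}\subseteq Z^\#$
and $Z\subseteq\tset{\varphi}$.}
\]
We call such a $Z$ a \emph{witness}. These clauses make sense for arbitrary
relations $R_\Pl$. A formula is \emph{valid} if it holds at all states of all
instantial game models.

\section{Completeness of IGL}

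The system $\IGL$ of \cite{BBE17} extends classical propositional logic as follows.

\subsubsection*{Instantial axioms}
\begin{description}
\item[Mon] $[\Pl](\psi_1,\dots,\psi_k;\varphi)\to
  [\Pl](\psi_1\vee\alpha_1,\dots,\psi_k\vee\alpha_k;\varphi\vee\beta)$
\item[Weak] $[\Pl](\Psi;\varphi)\to[\Pl](\Psi';\varphi)$, where $\Psi'\subseteq\Psi$
\item[Un] $[\Pl](\psi_1,\dots,\psi_k;\varphi)\to
  [\Pl](\psi_1\wedge\varphi,\dots,\psi_k\wedge\varphi;\varphi)$
\item[Lem] $[\Pl](\Psi;\varphi)\to
  [\Pl](\Psi\cup\{\gamma\};\varphi)\vee[\Pl](\Psi;\varphi\wedge\neg\gamma)$
\item[Bot] $\neg[\Pl](\bot;\varphi)$
\end{description}

\subsubsection*{Game axioms}
\begin{description}
\item[Non-Em] $[\Pl]\top$
\item[Inst] $[\Pl](\psi;\top)\leftrightarrow[\Op](\psi;\top)$
\item[Cons] $[\Pl]\varphi\to\neg[\Op]\neg\varphi$
\end{description}

\subsubsection*{Rules}
\begin{description}
\item[MP] From $\varphi\to\psi$ and $\varphi$, infer $\psi$.
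\item[RE] From $\varphi\leftrightarrow\psi$ and $\theta$, infer any formula
  obtained from $\theta$ by replacing some occurrences of $\psi$ with $\varphi$.
\end{description}

\begin{theorem}
\label{completeness}
A formula is provable in $\IGL$ if and only if it is valid.
\end{theorem}

We first check soundness. In (Mon), (Weak) and (Un), a witness for the antecedent
is a witness for the consequent. In (Lem), a witness for the antecedent either
meets $\tset{\gamma}$ or lies inside $\tset{\neg\gamma}$, and so witnesses one of
the disjuncts. (Bot) holds because no set meets $\emptyset$. (Non-Em) holds by
Non-emptiness. (Inst) holds by Instantiatedness, since $[\Pl](\psi;\top)$ says at
$u$ that $\bigcup R_\Pl[u]$ meets $\tset{\psi}$. (Cons) holds by Consistency, since
witnesses for $[\Pl]\varphi$ and $[\Op]\neg\varphi$ would be disjoint. Both rules
preserve validity.

For completeness, we fix a consistent formula $\chi$ and build a model for it. Let
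$\Sigma$ be the set of subformulas of $\chi$. Call two maximal consistent sets of
formulas \emph{equivalent} if they have the same intersection with $\Sigma$, and
let $W$ contain exactly one set from each equivalence class. Then $W$ is finite,
and by Lindenbaum's lemma some member of $W$ contains $\chi$.

Let $L$ be the set of Boolean combinations of $\top$, $\bot$ and members of
$\Sigma$. For any formula $\varphi$ put $|\varphi|=\{u\in W\mid\varphi\in u\}$. The
map $|\cdot|$ sends the Boolean connectives to the corresponding set operations.

\begin{lemma}
\label{definable}
Every subset of $W$ is $|\varphi|$ for some $\varphi\in L$, and this $\varphi$ is
unique up to provable equivalence.
\end{lemma}

\begin{proof}
For $u\in W$, the conjunction of the formulas in $\Sigma\cap u$ and the negations
of those in $\Sigma\setminus u$ defines $\{u\}$. Disjunctions of these formulas
define all subsets. If $\varphi,\psi\in L$ are not provably equivalent, some
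maximal consistent set contains just one of them. Its representative in $W$ agrees
with it on $\Sigma$, hence on $L$, so $|\varphi|\neq|\psi|$.
\end{proof}

We can therefore put sets in the place of formulas. For $\cX\subseteq\pow(W)$ and
$Y\subseteq W$, let $[\Pl](\cX;Y)$ denote any formula $[\Pl](\Psi;\varphi)$ with
\[
\Psi\cup\{\varphi\}\subseteq L,\qquad
\{|\psi|\mid\psi\in\Psi\}=\cX,\qquad |\varphi|=Y.
\]
By Lemma~\ref{definable} and (RE), such formulas exist and are all provably
equivalent, so the choice does not affect membership in a state. The axioms apply
in this notation, with $\cap$, $\cup$, complement, $\emptyset$ and $W$ in place of
$\wedge$, $\vee$, $\neg$, $\bot$ and $\top$.

\begin{definition}
The structure $\M=(W,R_\A,R_\B,V)$ is given by $V(p)=|p|$ and
\[
uR_\Pl Z\quad\text{iff}\quad[\Pl](Z^\#;Z)\in u.
\]
\end{definition}

Everything else follows from the next lemma.

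\begin{lemma}
\label{key}
For all $u\in W$, $\cX\subseteq\pow(W)$ and $Y\subseteq W$,
\[
[\Pl](\cX;Y)\in u\quad\text{iff}\quad
\text{some $Z\in R_\Pl[u]$ has $\cX\subseteq Z^\#$ and $Z\subseteq Y$.}
\]
\end{lemma}

\begin{proof}
Given such a $Z$, we pass from $[\Pl](Z^\#;Z)\in u$ to $[\Pl](\cX;Z)\in u$ by
(Weak), and then to $[\Pl](\cX;Y)\in u$ by (Mon), with every $\alpha_i$ equal to
$\bot$.

Conversely, let $[\Pl](\cX;Y)\in u$. Consider the pairs $(\cZ,Z)$ with
\[
\cX\subseteq\cZ\subseteq\pow(W),\qquad Z\subseteq Y,\qquad[\Pl](\cZ;Z)\in u.
\]
There are finitely many, and $(\cX,Y)$ is among them. Choose one with $Z$ minimal
and, for that $Z$, with $\cZ$ maximal. It suffices to show that $\cZ=Z^\#$, for
then $Z\in R_\Pl[u]$ and $\cX\subseteq Z^\#$.

If $X\in\cZ$, then (Weak) and (Un) give $[\Pl](\{X\cap Z\};Z)\in u$, so
$X\cap Z\neq\emptyset$ by (Bot).

If $X\cap Z\neq\emptyset$, then (Lem) gives $[\Pl](\cZ\cup\{X\};Z)\in u$ or
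$[\Pl](\cZ;Z\setminus X)\in u$. The second alternative contradicts the minimality
of $Z$. So the first holds, and $X\in\cZ$ by the maximality of $\cZ$.
\end{proof}

\begin{lemma}[Truth lemma]
\label{truth}
In $\M$ we have $\tset{\theta}=|\theta|$ for every $\theta\in\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. Variables and Boolean connectives are immediate. For
$\theta=[\Pl](\Psi;\varphi)$, apply Lemma~\ref{key} to
$\cX=\{|\psi|\mid\psi\in\Psi\}$ and $Y=|\varphi|$. Its left side says that
$\theta\in u$. By the induction hypothesis, its right side says that
$u\in\tset{\theta}$.
\end{proof}

\begin{lemma}
\label{frame}
$\M$ is an instantial game model.
\end{lemma}

\begin{proof}
Fix $u\in W$. Each condition is an application of Lemma~\ref{key}.

\emph{Non-emptiness.} By (Non-Em) we have $[\Pl](\emptyset;W)\in u$, so $R_\Pl[u]$
has a member.

\emph{Instantiatedness.} A state $v$ lies in $\bigcup R_\Pl[u]$ iff
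$[\Pl](\{\{v\}\};W)\in u$. By (Inst), this does not depend on $\Pl$.

\emph{Consistency.} If $Z\in R_\A[u]$ were disjoint from a member of $R_\B[u]$,
then $u$ would contain both $[\A](\emptyset;Z)$ and $[\B](\emptyset;W\setminus Z)$,
contrary to (Cons).
\end{proof}

By Lemmas~\ref{truth} and~\ref{frame}, $\chi$ is true at some state of an
instantial game model. Taking for $\chi$ the negation of an unprovable formula
finishes the proof of Theorem~\ref{completeness}.\qed

\medskip

It matters that our states are full maximal consistent sets, although we keep only
finitely many. Suppose we used their intersections with $\Sigma$ instead, and
admitted $Z$ whenever $[\Pl](Z^\#;Z)$ is consistent with the state. Already for
$\chi=p$, a single state would then give $\A$ the neighborhood $|p|$ and $\B$ the
disjoint neighborhood $|\neg p|$. A fixed representative settles all such questions
together, for both players.

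The construction also yields \cite[Theorem~7]{BBE17}, with an explicit bound.

\begin{theorem}
A satisfiable formula with $n$ subformulas has an instantial game model with at
most $2^n$ states, in which the neighborhoods at each state are the basic powers of
a finite game. In particular, IGL is decidable.
\end{theorem}

\begin{proof}
The formula is consistent by soundness, and its model $\M$ has at most one state
for each subset of $\Sigma$. Theorem~\ref{representation}, with $O=W$, supplies the
games. To decide satisfiability, inspect the finitely many models of this size over
the variables of the formula.
\end{proof}

\section{Further directions}

The proof is unaffected by adding axiom schemata, so further frame conditions can
be tested directly on $\M$. For example, \cite{BBE17} characterizes the powers of
relational strategies by additionally requiring each family to be closed under
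non-empty unions. The schema
\[
[\Pl](\Psi;\varphi)\wedge[\Pl](\Psi';\varphi')\to
[\Pl](\Psi\cup\Psi';\varphi\vee\varphi')
\]
is sound for such models, since the union of two witnesses is a witness. Once it is
added, the identity $Z_1^\#\cup Z_2^\#=(Z_1\cup Z_2)^\#$ shows that each finite
family $R_\Pl[u]$ in $\M$ is closed under binary unions, hence under all non-empty
unions. So the extended system is complete for these models.

We have not treated the dynamic logic with game operations, or the problem, raised
in \cite{BBE17}, of characterizing basic powers in games of perfect information.
Lemma~\ref{key} applies to all subsets of $W$, so a local characterization of those
powers would be a natural starting point for an axiomatization by the same method.

\end{document}
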